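# Zero Modes of Kekulé Vortices Survive Bond Disorder Far Beyond the Closing of the Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a vortex of winding number $n$ in a Kekulé bond ordering of small amplitude $\Delta$ on the honeycomb lattice, with independent bond disorder of strength $W$. We prove that for $W\le c/\ln(1/\Delta)$ there are almost surely exactly $|n|$ zero-modes, all on one sublattice and exponentially localized. Disorder of order $\Delta$ already closes the spectral gap, so the zero-modes persist where no Fredholm index exists.

## 1. Introduction

Dirac fermions on the honeycomb lattice become massive under a Kekulé modulation of the bonds, and a vortex in this mass binds states at zero energy [1,2]. The mechanism is that of Jackiw and Rossi [3], and an index theorem relates the number of states to the winding number [4,5]. Such textures have been built in molecular graphene and in photonic lattices [6,7]. Kawarabayashi, Inoue, Itagaki, Hatsugai and Aoki [8] found numerically that the zero-modes of vortices with $n=1,2,4$ remain at $E=0$ under bond disorder.

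The usual explanation, the stability of an index, requires a spectral gap. A comparison of norms guarantees the bulk gap only for $W<\Delta/3$, in units of the hopping. For disorder uniform on $[-W,W]$ with $W\ge\Delta$ the gap is certainly closed, and some simulations in Ref. [8] ($\Delta=0.15$, $W=0.2$) lie in this range.

Index theorems without a gap are known for bulk invariants and for the ends of chiral chains, with localization as a hypothesis [9,10]. Localization has been proved near the band edges of gapped random Dirac operators [11]. A gapless insulating phase of dimerized random-hopping models has been predicted and simulated [12,13]. For the clean Kekulé lattice, Ref. [14] derives the effective Dirac dynamics and leaves the spectral comparison for a vortex open. We know of no proof that vortex zero-modes survive the closing of the gap.

Here we give such a proof, for every winding number and without assuming localization. The admissible disorder rises from $O(\Delta)$ to $c/\ln(1/\Delta)$. Equivalently, an ordering as weak as $e^{-c/W}$ still binds the full set of zero-modes.

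## 2. Kekulé bond ordering

We set the hopping and the bond length to one and work in zero magnetic field. With sublattices $A$ and $B$, the Hamiltonian is
$$
H=\begin{pmatrix}0&D^T\\ D&0\end{pmatrix},\qquad D(b,a)=t_e=1+\tau_e+v_e\quad\text{on the bond } e=(a,b).
$$
We write $H=H_0+M+V$ for the three terms, and $D_0$ for the block of $H_0$. The $v_e$ are independent and identically distributed, with mean zero and $|v_e|\le W$, and are not identically zero. Discrete distributions are allowed.

Give the hexagons *types* $0,1,2$ (mod 3), increasing counterclockwise around each $A$ site. The *colour* $j(e)$ of a bond is the type that differs from those of its two hexagons. Each site has one bond of each colour, and each hexagon has two alternating colours. With $\zeta=e^{2\pi i/3}$, the Kekulé pattern of order parameter $z\in\mathbb C$ is
$$
\tau_e=\tfrac23\,\mathrm{Re}\,(z\zeta^{-j(e)}).
$$
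The values $z=\Delta\zeta^j$ give the three patterns of Ref. [8], with $\Delta=3\Delta_K$.

A *profile of winding number $n$* is a function $w(\vartheta)$ of the polar angle with $|w|\le1$, continuous apart from finitely many jumps, such that
$$
\mathrm{Re}\,(we^{-i\Theta})\ge\kappa>0
$$
for some smooth real $\Theta$ with $\Theta(\vartheta+2\pi)=\Theta(\vartheta)+2\pi n$. The *walls* are strips of fixed width around the rays on which $w$ jumps. A *vortex* is any modulation with $|\tau_e|\le\Delta$ and
$$
\tau_e-\tfrac23\Delta\,\mathrm{Re}\,\big(w(\vartheta_e)\zeta^{-j(e)}\big)\to0\quad\text{as } e\to\infty\text{ outside the walls.}
$$
The core and the microscopic structure of the walls are thus arbitrary. The definition covers the smooth vortex $w=e^{in\vartheta}$ of Ref. [1]. It also covers vortices assembled from sectors of the three patterns as in Ref. [8], with $\kappa=1/2$.

**Theorem.** *There are $c_*,\Delta_0>0$, depending only on $\kappa$ and the wall width, with the following property. Let $0<\Delta\le\Delta_0$ and $W\le c_*/\ln(1/\Delta)$. For each vortex of winding number $n$, almost surely, the square-summable kernels satisfy*
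$$
\dim\ker D=\max(n,0),\qquad \dim\ker D^T=\max(-n,0).
$$
*Every zero-mode obeys $|\psi(x)|\le C_v\,e^{-\gamma\Delta|x|}\|\psi\|$. Here $\gamma>0$ depends only on the profile and the wall width, and $C_v<\infty$ depends on the sample.*

Suppose that the support of the disorder contains $[-\Delta,\Delta]$. By the Borel–Cantelli lemma there are then arbitrarily large discs in which all $t_e$ are arbitrarily close to 1. The essential spectrum of $H$ therefore contains $[-3,3]$, and $D$ is not Fredholm. This occurs, for example, for uniform disorder with $\Delta\le W\le c_*/\ln(1/\Delta)$.

Below, $c$ and $C$ are positive constants depending at most on $\kappa$ and the wall width. We take $\Delta_0$ small enough that all $t_e\in[\frac12,\frac32]$. We shall use smooth partitions of unity $\sum_i\xi_i^2=1$ on a scale $\ell$. For a nearest-neighbour operator $O$ with bounded entries, the commutators $[O,\xi_i]$ are of order $1/\ell$, so
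$$
\|Of\|\ge\Big(\sum_i\|O\xi_if\|^2\Big)^{1/2}-\frac C\ell\|f\|. \tag{1}
$$

## 3. Robust Kekulé insulator

### 3.1. The gap without disorder

A *cell* is a hexagon of type 0 together with the nine bonds at its $B$ sites. The cells form a superlattice $\mathcal L$. Let $\mathbb T_\ell$ be the torus with period lattice $\ell\mathcal L$, spanned by a rhombus of $\ell\times\ell$ cells.

We call a modulation on the plane or on $\mathbb T_\ell$ *vortex-free* if, for some unit complex number $u$, it is a sum of three terms:

1. on each cell $\nu$, a pattern with $|z_\nu|\le\Delta$ and $\mathrm{Re}(z_\nu\bar u)\ge\kappa\Delta/2$;
2. a term bounded by $2\Delta$ and supported in one straight strip of fixed width (on the torus, a strip crossing the rhombus once);
3. a term bounded by $\kappa\Delta/100$.

For each profile there is $\delta\in(0,1)$ such that, for large $|x|$, the vortex is of this form in the disc of radius $\delta|x|$ about $x$, with $u=e^{i\Theta(\vartheta_x)}$. Setting $z_\nu=\Delta u$ outside the disc extends it to a vortex-free modulation of the plane.

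Let $S_j:\ell^2(A)\to\ell^2(B)$ be the unit hopping along colour $j$. For a real triple $\mathbf c$, put $D_{\mathbf c}=\sum_jc_jS_j$ and $\hat c=\sum_jc_j\zeta^j$. For real $\psi$, let $Q_{ij}(\psi)$ be the sum, over hexagons with colours $i,j$, of the square of the sum of their three $A$ amplitudes. Then $2\langle S_i\psi,S_j\psi\rangle=Q_{ij}-\|\psi\|^2$, and hence
$$
\langle D_{\mathbf c}\psi,D_{\mathbf c'}\psi\rangle=\mathrm{Re}\big(\hat c\,\overline{\hat c'}\big)\|\psi\|^2+\tfrac12\sum_{i<j}(c_ic_j'+c_jc_i')\,Q_{ij}(\psi). \tag{2}
$$
In particular $\|D_0\psi\|^2=\sum_{i<j}Q_{ij}$, and $\|D_{\mathbf c}\psi\|\ge|\hat c|\,\|\psi\|$ when all $c_j\ge0$. Let $X_u$ be $D_{\mathbf c}$ with $c_j=1+\frac12\mathrm{Re}(u\zeta^{-j})$. It has $\hat c=\frac34u$ and norm at most 3.

**Lemma 1.** *Let $v=0$, let the modulation be vortex-free, and let $\Delta$ be small. On the plane, or on $\mathbb T_\ell$ with $\ell\ge1/\Delta$,*
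$$
\langle X_u\psi,D\psi\rangle\ge\tfrac14\kappa\Delta\|\psi\|^2\qquad\text{for all real }\psi .
$$
*In particular, $H_0+M$ on the torus has no spectrum in $(-\kappa\Delta/12,\kappa\Delta/12)$.*

*Proof.* By (2), $\langle X_u\psi,D_0\psi\rangle\ge\frac12\|D_0\psi\|^2$.

For the first term of the modulation, substitute $S_0=D_0-S_1-S_2$ in both factors on each cell. When $c_0=c_0'=0$, identity (2) holds separately on each hexagon of type 0. This term therefore contributes at least
$$
\tfrac38\kappa\Delta\|\psi\|^2-C\Delta\big(\|D_0\psi\|^2+\|D_0\psi\|\,\|\psi\|\big).
$$

For the second term, take a primitive vector $T$ of $\mathcal L$ at an angle of at least $30^\circ$ to the strip. The symbol $d(k)$ of $D_0$ vanishes linearly at the Dirac points $\pm K$, and $e^{iK\cdot T}=1$. Hence $\|\psi(\cdot+T)-\psi\|\le C\|D_0\psi\|$. Comparing each amplitude near the strip with its next $q$ translates by $T$ gives
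$$
\sum_{a\text{ near the strip}}\psi(a)^2\le C\big(q^{-1}\|\psi\|^2+q\|D_0\psi\|^2\big).
$$
The second term contributes at most $C\Delta$ times this quantity in modulus.

The third term contributes at most $0.09\,\kappa\Delta\|\psi\|^2$ in modulus. Choosing $q$ large and then $\Delta$ small proves the inequality. On the torus $D$ is a square matrix, so $D^T$ has the same singular values. ∎

### 3.2. Disorder on the scale of the correlation length

The next estimate concerns the massless lattice. Concentration of resolvents was used for the Anderson model in Ref. [15], and the continuity argument is of the kind familiar from local laws for random matrices.

**Lemma 2.** *Fix a small $\varepsilon>0$. Let $\ell\ge\ell_0(\varepsilon)$, $\lambda=\ln\ell$, $1/\ell\le\eta\le1$ and $W=\varepsilon/\lambda$. On $\mathbb T_\ell$ put $G_s=(H_0+sV-i\eta)^{-1}$. With probability at least $1-\ell^{-50}$,*
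$$
\sup_{0\le s\le1}\|G_s-G_0\|\le C\varepsilon\ell, \tag{3}
$$
*where $C$ is an absolute constant.*

*Proof.* There are $N=3\ell^2$ allowed momenta $k$, including $\pm K$. Let $E_k$ be the two-column matrix formed by the plane wave $e^{ik\cdot x}$ on $A$ and on $B$. Write $H_0E_k=E_kh_k$ and $g_k^0=(h_k-i\eta)^{-1}$. If $K$ denotes the Dirac point nearest to $k$, then
$$
\|g_k^0\|\le\frac{C}{\eta+|k-K|},\qquad \sum_k\|g_k^0\|^2\le C_1N\lambda .
$$

Fix $s$ and write $G=G_s$ and $\mathcal H=H_0+sV$. By translation invariance, $\mathbb E[G]E_k=E_kg_k$ with a $2\times2$ matrix $g_k$. Since $\mathrm{Im}\,G\ge c\eta$, we have $\|g_k^{-1}\|\le C\ell$. Define
$$
\Psi_k=GE_kg_k^{-1}=E_k+\chi_k,\qquad \rho_x=\sum_y|G(x,y)|^2,\qquad \Lambda=12C_1\lambda ,
$$
so that $\mathbb E\chi_k=0$. For two-column matrices put $\langle\Phi,\Psi\rangle=N^{-1}\mathbb E[\Phi^*\Psi]$.

Let $\Omega_s$ be the event that all $\rho_x\le\Lambda$ and all entries of all $\Psi_k$ have modulus at most 2. Let $\Omega_s'$ be the event that these bounds hold with $\Lambda/2$ and $3/2$, and that the Hilbert–Schmidt norm satisfies $\|G-G_0\|_{\rm HS}\le C_2\varepsilon\ell$. For a suitable absolute constant $C_2$ we shall show that
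$$
\mathbb P(\Omega_s)\ge1-\ell^{-50}\ \Longrightarrow\ \mathbb P(\Omega_s\setminus\Omega_s')\le\ell^{-60}. \tag{4}
$$
This suffices. The event $\Omega_0'$ is certain. The $s$-derivatives of $\Psi_k$ and $\rho_x$ are at most $C\ell^6$, so $\Omega_s'\subset\Omega_{s+\ell^{-7}}$. We iterate (4) $\ell^7$ times and interpolate with $\|\partial_sG_s\|\le3W\ell^2$ to obtain (3).

*Concentration.* Talagrand's inequality [16] states, for independent coordinates, that
$$
\mathbb P(\mathcal A)\,\mathbb P\big(d(v,\mathcal A)\ge t\big)\le e^{-t^2/4},\qquad 
d(v,\mathcal A)=\sup_{\sum c_e^2\le1}\ \inf_{v'\in\mathcal A}\sum_ec_e\mathbf 1_{v_e\ne v_e'} .
$$
Suppose that $|f|\le C\ell^3$, $\beta\ge1/\ell$, and
$$
f(v)-f(v')\le\sum_ec_e(v)\mathbf 1_{v_e\ne v_e'},\qquad \sum_ec_e(v)^2\le\beta^2\qquad(v,v'\in\Omega_s).
$$
Apply the inequality to $\mathcal A=\Omega_s\cap\{f\le y\}$. It shows that $f$ has Gaussian tails of scale $\beta$ on $\Omega_s$ about its conditional median. The complement of $\Omega_s$ contributes at most $C\ell^{-44}$ to the second moment. Therefore
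$$
\mathrm{Var}f\le C\beta^2,\qquad \mathbb P\big(\Omega_s\cap\{|f-\mathbb Ef|>C\beta\sqrt\lambda\}\big)\le\ell^{-70}. \tag{5}
$$

We use this for two kinds of function, with primes referring to $v'$.

First, $\Psi_k-\Psi_k'=sG(V'-V)\Psi_k'$. For the real or imaginary part of an entry in row $x$ we may take $c_e=4W(|G(x,a)|+|G(x,b)|)$. Thus $\beta=C\sigma$ with $\sigma=W\sqrt\Lambda$, and
$$
\|\langle\chi_k,\chi_k\rangle\|\le C\sigma^2 .
$$

Second, let $f=\|GZ-Z_0\|_{\rm HS}$ with $Z,Z_0$ deterministic. Let $Y$ be a matrix of unit Hilbert–Schmidt norm with $f(v)=\mathrm{Re}\,\mathrm{tr}\,Y^*(GZ-Z_0)$. Then
$$
f(v)-f(v')\le\sum_{x,y}|(V'-V)(x,y)|\,\big|(GZY^*G')(y,x)\big| .
$$
The last factor is at most $\sqrt\Lambda\,r_y$, where $r_y$ is the norm of row $y$ of $GZY^*$. Since $\sum_yr_y^2\le\|GZ\|^2$, we may take $\beta=C\sigma\sup_{\Omega_s}\|GZ\|$. For $f=\sqrt{\rho_x}$ this gives $\beta=C\sigma\sqrt\Lambda$. For $f=\|G-G_0\|_{\rm HS}$ it gives $\beta=C\sigma\ell$.

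*The averaged resolvent.* A rotation by $120^\circ$ about an $A$ site preserves the law of $V$ and multiplies the two columns of $E_K$ by different phases. Hence $g_K$ is diagonal. The sublattice sign $\Gamma$ satisfies $\Gamma G\Gamma=-G^*$, so $g_K$ is also anti-Hermitian. Taking the anti-Hermitian part of $\langle\Psi_K,(\mathcal H-i\eta)\Psi_K\rangle=g_K^{-1}$ gives the Ward identity
$$
g_K^{-1}=-i\eta\big(1+\langle\chi_K,\chi_K\rangle\big). \tag{6}
$$

Next put $\widetilde\Psi=\Gamma\Psi_K\,\mathrm{diag}(1,-1)$. It has mean $E_K$ and satisfies $(\mathcal H+i\eta)\widetilde\Psi=E_K(g_K^*)^{-1}$. Let $\theta$ be multiplication by $e^{i(k-K)\cdot x}$. Subtracting the identities
$$
\langle\theta\widetilde\Psi,(\mathcal H-i\eta)\Psi_k\rangle=g_k^{-1},\qquad \langle\theta(\mathcal H+i\eta)\widetilde\Psi,\Psi_k\rangle=g_K^{-1}
$$
gives
$$
g_k^{-1}-g_K^{-1}=\langle[\mathcal H,\theta]\widetilde\Psi,\Psi_k\rangle .
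$$
Split both wave functions into mean and fluctuation. The two means give $h_k$. In the cross terms $H_0$ drops out, leaving $O(W\sigma|k-K|)$. The two fluctuations give $O(\sigma^2|k-K|)$. Together with (6),
$$
\|g_k^{-1}-(g_k^0)^{-1}\|\le C\sigma^2(\eta+|k-K|),\qquad\text{hence}\qquad \|g_k-g_k^0\|\le C\sigma^2\|g_k^0\| .
$$

*Conclusion.* We have $(G-G_0)E_k=\chi_kg_k+E_k(g_k-g_k^0)$. Summing over $k$ yields
$$
\mathbb E\|G-G_0\|_{\rm HS}^2\le C\sigma^2N\lambda\le C\varepsilon^2\ell^2 .
$$
In the same way $\mathbb E\|G\|_{\rm HS}^2\le3C_1N\lambda$. Since $\mathbb E\rho_x$ is constant on each sublattice, $\mathbb E\rho_x\le\Lambda/4$.

Now $\sigma\sqrt\lambda\le C\varepsilon$, so the deviations allowed by (5) are $C\varepsilon$ for $\Psi_k$, $C\varepsilon\sqrt\Lambda$ for $\sqrt{\rho_x}$, and $C\varepsilon\ell$ for $\|G-G_0\|_{\rm HS}$. A union bound over these $O(\ell^4)$ functions proves (4). ∎

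### 3.3. A gapped reference system

Let $\ell$ be the least multiple of 3 above $R/\Delta$, and put $\eta=\Delta$. We choose $R$ large, then $\varepsilon$ small, then $\Delta_0$ small. With $c_*=\varepsilon/2$, the hypothesis of the theorem gives $|v_e|\le\varepsilon/\ln\ell$.

Suppose that (3) holds and that $M$ is vortex-free on $\mathbb T_\ell$. Given $f$, put $g=(H_0+sV-i\Delta)f$ and $f_0=G_0g$. Then
$$
\|f-f_0\|\le C\varepsilon\ell\|g\|,\qquad (H_0+M)f_0=(H_0+M+sV)f+(M+i\Delta)(f_0-f).
$$
Also $\|g\|\le\|(H_0+M+sV)f\|+C\Delta\|f\|$. When $\varepsilon R$ is small, Lemma 1 therefore gives
$$
\|(H_0+M+sV)f\|\ge\frac{\kappa\Delta}{30}\|f\|\qquad(0\le s\le1). \tag{7}
$$

Divide the plane into rhombic tiles of $(\ell/3)^2$ cells. A *block* is any $3\times3$ array of tiles, and its bonds are identified with those of $\mathbb T_\ell$. A block is *bad* if its disorder violates (3). We remove the bad blocks by resampling, with a device due to Beck [17].

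Call a block *dangerous* if, for some subset of its nine tiles, the conditional probability of being bad, given the disorder on that subset, exceeds $1/100$. By Markov's inequality this has probability at most $2^9\cdot100\,\ell^{-50}$. Let $F$ be the set of bonds in dangerous blocks.

Keep $v$ fixed outside $F$ and resample it on $F$. A dangerous block is resampled entirely, so every block is now bad with probability at most $1/100$. Each block overlaps 24 others. The Lovász local lemma [18] states that finitely many events of probability at most $p$, each independent of all but $d$ others, can all be avoided if $ep(d+1)\le1$. By compactness there is thus a configuration $\tilde v$ with values in $[-W,W]$, equal to $v$ outside $F$, that has no bad block.

Apply (1) with each $\xi_i$ supported in the interior of a block. For large $R$, (7) yields
$$
\|(H_0+M+s\widetilde V)f\|\ge c\Delta\|f\|\qquad(0\le s\le1). \tag{8}
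$$
This holds for all $f$ if $M$ is vortex-free. If $M$ is a vortex, it holds for all $f$ supported outside a large disc.

### 3.4. Positive hoppings

To restore the true disorder on $F$ we must exclude resonances at $E=0$. Positivity of the hoppings does this deterministically. The maximum principle used below, including the perturbation step, comes from the dimer model [19,20].

It is convenient to label $B$ by the points $p\in\mathbb Z^3$ with coordinate sum 0, and $A$ by those with sum 1. The neighbours of $p$ are $p+\mathbf e_i$, and we call the corresponding hoppings $t(p,i)$. Let $\psi_y$ be the restriction of $\psi$ to the row $x_1=y$. On the row $p_1=y$, the equation $D\psi=0$ reads
$$
(\mathcal D_y\psi_y)(p):=t(p,2)\psi(p+\mathbf e_2)+t(p,3)\psi(p+\mathbf e_3)=-t(p,1)\psi(p+\mathbf e_1). \tag{9}
$$

**Lemma 3.** *Let the $t_e$ be positive and bounded. If $\psi\in\ker D$ and $\varphi\in\ker D^T$ are real and square-summable, then $\psi(a)\varphi(b)=0$ on every bond.*

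*Proof.* The flow $J_e=\psi(a)t_e\varphi(b)$ from $A$ to $B$ has no divergence. It is therefore the increment, across bonds, of a function $\Phi$ on the hexagons.

Suppose that all six amplitudes on a hexagon are nonzero, and number its bonds cyclically. The products $J_1J_3J_5$ and $J_2J_4J_6$ have the same sign. The increments of $\Phi$ towards the six neighbouring hexagons are $\pm(-1)^iJ_i$, so they cannot all have the same sign. Thus $\Phi$ has no local extremum there.

Zeros can be removed by a perturbation. Solving (9) row by row, downwards from a prescribed site, gives a solution that is nonzero at that site; it need not be bounded. The same holds for $D^T$. Small generic combinations of such solutions remove all zeros of $\psi$ and $\varphi$ from a given finite region. Passing to the limit, $\Phi$ attains its extrema over any finite region on the boundary.

Since $\sum_e|J_e|<\infty$, the oscillation of $\Phi$ tends to zero along a sequence of expanding closed loops. Hence $\Phi$ is constant and $J=0$. ∎

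**Lemma 4.** *Let $D$ have a bounded inverse $G$. Let $D'$ differ from $D$ on at most $r$ bonds, with all hoppings in $[\frac12,\frac32]$. Then $\det\big(1+(D'-D)G\big)\ge3^{-r}$.*

*Proof.* Change one hopping from $t$ to $t'>0$. The determinant is $1+(t'-t)G(a,b)$. If it vanished, $G\delta_b$ and $G^T\delta_a$ would be zero-modes of $D'$ and $D'^T$. Their product on this bond would be $G(a,b)^2\neq0$, contrary to Lemma 3.

The determinant is therefore positive for all $t'>0$, which forces $0\le tG(a,b)\le1$. It follows that the determinant is at least $\min(1,t'/t)\ge1/3$, and the new operator is again invertible. Now change the bonds one at a time and multiply the determinants. ∎

### 3.5. Rare regions

We treat $F$ by a multiscale construction in the manner of Fröhlich and Spencer [21], with Lemma 4 in place of a Wegner estimate.

Let $F_0=F$. Choose an integer $L_0=C\ell$ such that the event $e\in F$ depends only on the disorder within distance $L_0$ of $e$. Put $L_{k+1}=L_k^{10}$. Join two bonds of $F_k$ when their distance is at most $L_k^6$, and let $F_{k+1}$ be the union of the resulting clusters with more than $L_k^3$ bonds. By induction, the event $e\in F_k$ depends only on the disorder within distance $L_k$, and
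$$
\mathbb P(e\in F_k)\le L_k^{-40}. \tag{10}
$$
Indeed, (10) holds for $k=0$ by Section 3.3. If $e\in F_{k+1}$, then more than $L_k^3$ bonds of $F_k$ lie within distance $L_k^9$ of $e$. Twenty of them are mutually more than $2L_k$ apart. By independence, this has probability at most $(CL_k^{18}L_k^{-40})^{20}\le L_{k+1}^{-40}$.

Following Combes and Thomas [22], define $\|O\|_m=\sup_f\|e^{mf}Oe^{-mf}\|$, the supremum being over bounded real functions with Lipschitz constant 1. This norm is submultiplicative and increasing in $m$, and $|O(x,y)|\le\|O\|_me^{-m|x-y|}$.

**Lemma 5.** *There is $m_0=c\Delta$ with the following property. Let $D'$ have a vortex-free modulation, and disorder bounded by $W$ that equals $\tilde v$ outside $F\setminus F_k$. Then $D'$ is invertible and $\|D'^{-1}\|_{m_0/2}\le e^{L_k}$.*

*Proof.* We prove the bound with $m_k$ in place of $m_0/2$, where $m_{k+1}=m_k-2^{-k-2}m_0$. Conjugation by $e^{m_0f}$ changes $D'$ by at most $Cm_0$. The case $k=0$ therefore follows from (8).

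For the inductive step write $L=L_k$. Let $G$ be the inverse of the operator obtained from $D'$ by resetting the disorder to $\tilde v$ on $F_k\setminus F_{k+1}$. By induction $\|G\|_{m_k}\le e^L$. The set $F_k\setminus F_{k+1}$ consists of clusters of at most $L^3$ bonds, mutually more than $L^6$ apart.

Write $D'-G^{-1}=P_B^TUP_A$. Here $P_A$ and $P_B$ evaluate a function at the endpoints of the bonds in this set, and $U$ is diagonal. Then
$$
D'^{-1}=G-GP_B^T(1+Y)^{-1}UP_AG,\qquad Y=UP_AGP_B^T,
$$
provided that $1+Y$ is invertible.

Split $Y=Y_{\rm d}+Y_{\rm o}$ into entries within a cluster and entries between clusters. After conjugation, each block of $1+Y_{\rm d}$ has norm at most $Ce^L$. Its determinant is unchanged by conjugation and is at least $3^{-L^3}$ by Lemma 4. An $r\times r$ matrix satisfies $\|Z^{-1}\|\le\|Z\|^{r-1}/|\det Z|$, so
$$
\|(1+Y_{\rm d})^{-1}\|_{m_{k+1}}\le e^{2L^4}.
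$$
Since $m_k-m_{k+1}\ge L^{-3/2}$, the Schur test gives
$$
\|Y_{\rm o}\|_{m_{k+1}}\le CL^3\,e^{L-L^{9/2}/2}.
$$
The Neumann series converges, and $\|D'^{-1}\|_{m_{k+1}}\le e^{3L^4}\le e^{L_{k+1}}$. ∎

## 4. Zero-modes around topological defects

From now on $M$ is a vortex, and $\widetilde D$ is its hopping operator with disorder $\tilde v$. We use the fact that the index is constant along norm-continuous paths of operators with closed range and finite-dimensional kernel [23]. A bounded operator has these two properties if it is bounded below on functions supported outside a finite set.

### 4.1. The index for an arbitrary winding number

**Lemma 6.** *$\widetilde D$ is Fredholm with index $n$.*

*Proof.* By (8) we may switch off $\tilde v$ without changing the index.

Let $X$ be $X_u$ with $u=e^{i\Theta(\vartheta_e)}$ on the bond $e$. On distant discs of fixed radius, $X$ differs from an operator with constant $u$ by $o(1)$. Lemma 1, (2) and (1) then show that the linear interpolation between the clean operator and $X$ is bounded below outside a large disc.

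The coefficients of $X$ form a loop $\mathbf c(\vartheta)$ of nonnegative triples for which $\hat c\neq0$ winds $n$ times. By (1) and (2), we may deform the loop through such triples. We deform it to a loop that visits the colours in cyclic order, with a net number $3n$ of steps $j\to j+1$. Arcs on which only one colour is present alternate with arcs on which only two are present.

Outside a finite set $\mathcal C$ of sites, the resulting operator is a direct sum of uniformly invertible dimers and hexagons. Its index is $|A\cap\mathcal C|-|B\cap\mathcal C|$. We evaluate this number with a height function [24].

Choose a perfect matching of these dimers and hexagons. Put a flow from $A$ to $B$ equal to $2/3$ on matched bonds and $-1/3$ on all other bonds. Its outward flux through a large counterclockwise loop of hexagons is $|B\cap\mathcal C|-|A\cap\mathcal C|$.

In a sector of pure colour $j$, the flux through a path is the increment of the function $h_j$ that equals $0,-\frac13,\frac13$ on hexagons of types $j,j+1,j+2$. In a sector with colours $j$ and $j+1$, route the loop through hexagons of types $j$ and $j+1$ only. It then crosses only unmatched bonds, of colour $j+2$. There the flux is the increment of both $h_j$ and $h_{j+1}$, and $h_{j+1}-h_j=\frac13$. Each step $j\to j+1$ thus contributes $-\frac13$, and the total flux is $-n$. ∎

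### 4.2. Zero-modes without a gap

Let $D_\varrho$ have disorder $v$ within distance $\varrho$ of the origin and $\tilde v$ elsewhere, so that $D_\infty=D$. By (10) and the Borel–Cantelli lemma, almost surely $F_k$ has no bond within distance $3L_k^{15}$ of the origin for all large $k$.

Take a site $x\in A$ with $r=|x|$ large, and choose $k$ with $L_k^{3/2}\le r<L_k^{15}$. Let $D'$ agree with $D_\varrho$ in the disc of radius $\delta r$ about $x$. Outside this disc give it the vortex-free extension of Section 3.1 and the disorder $\tilde v$. Lemma 5 applies to $D'$, and $L_k\le r^{2/3}$. The identity
$$
\psi=D'^{-1}D_\varrho\psi+D'^{-1}(D'-D_\varrho)\psi
$$
then gives, with $\gamma\Delta=m_0\delta/4$,
$$
|\psi(x)|\le e^{|x|^{2/3}}\|D_\varrho\psi\|+e^{-\gamma\Delta|x|}\|\psi\|\qquad(|x|\ge r_0). \tag{11}
$$
The radius $r_0$ depends on the sample but not on $\varrho$. The same estimate holds for $D_\varrho^T$.

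For $\varrho=\infty$, (11) proves the exponential localization claimed in the theorem. It also makes the unit balls of the two kernels compact, so $N_A=\dim\ker D$ and $N_B=\dim\ker D^T$ are finite. We now show that
$$
N_A-N_B=n. \tag{12}
$$

For finite $\varrho$, the operator $D_\varrho$ is a finite-rank perturbation of $\widetilde D$. It has index $n$, and by (8) the spectra of $D_\varrho^TD_\varrho$ and $D_\varrho D_\varrho^T$ are discrete below $(c\Delta)^2$.

For large $\varrho$ and $\psi\in\ker D$ we have $\|D_\varrho\psi\|\le\epsilon_\varrho\|\psi\|$, where $\epsilon_\varrho=e^{-\gamma\Delta\varrho/2}$. By the min–max principle, $D_\varrho^TD_\varrho$ has at least $N_A$ eigenvalues in $[0,\epsilon_\varrho^2]$. The two products have the same nonzero eigenvalues, and the dimensions of their kernels differ by $n$. Hence there are at least $N_A-n$ orthonormal vectors $\varphi_\varrho$ with $\|D_\varrho^T\varphi_\varrho\|\le\epsilon_\varrho$.

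These vectors cannot escape to infinity. On $r_0\le|x|\le3\varrho$, (11) bounds them by $e^{-\gamma\Delta|x|}$ plus a term whose norm tends to zero. Applying (8) to their restriction to $|x|>2\varrho$ gives
$$
c\Delta\,\|\varphi_\varrho\mathbf 1_{|x|>2\varrho}\|\le\epsilon_\varrho+C\,\|\varphi_\varrho\mathbf 1_{||x|-2\varrho|\le2}\|\to0 .
$$
Along a subsequence they therefore converge in norm. Since $D_\varrho^T\to D^T$ strongly, the limits are orthonormal vectors in $\ker D^T$. Thus $N_B\ge N_A-n$. Exchanging the sublattices gives $N_A\ge N_B+n$, which proves (12).

### 4.3. Absence of additional zero-modes

It remains to show that almost surely $N_AN_B=0$. Suppose that $\psi\in\ker D$ and $\varphi\in\ker D^T$ are real and nonzero.

*Step 1: $\psi$ vanishes on a half-plane.* Call a set
$$
\mathcal T=\{x\in A:\ x_i\ge\alpha_i,\ i=1,2,3\},\qquad \alpha_i\in\mathbb Z\cup\{-\infty\},
$$
a *triangle*. By Lemma 3, $\psi$ vanishes on the triangle $\{p+\mathbf e_i\}$ whenever $\varphi(p)\ne0$. Choose a maximal triangle $\mathcal T$ of zeros of $\psi$ that contains one of these.

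No site $x+\mathbf e_i-\mathbf e_j\notin\mathcal T$ with $x\in\mathcal T$ can be a zero. Otherwise the equation $D\psi=0$ would propagate this zero along the whole row bordering $\mathcal T$, and $\alpha_j$ could be lowered.

Suppose that two of the $\alpha_i$, say $\alpha_2$ and $\alpha_3$, are finite. Among the $p$ with $\varphi(p)\ne0$ and all three neighbours in $\mathcal T$, choose one with $p_1$ maximal. The equation $D^T\varphi=0$ at $p+\mathbf e_1$ shows that $\varphi(p')\ne0$ for $p'=p+\mathbf e_1-\mathbf e_2$ or $p'=p+\mathbf e_1-\mathbf e_3$. The neighbours of $p'$ are zeros of $\psi$ and include $p+\mathbf e_1\in\mathcal T$. By the previous paragraph they all lie in $\mathcal T$. This contradicts the maximality of $p_1$.

Since $\psi\ne0$, exactly one $\alpha_i$ is finite, and $\mathcal T$ is a half-plane.

*Step 2: this has probability zero.* There are countably many half-planes, so we may fix one, say $x_1\ge\alpha$. Let $\mathcal V_y$ be the space of solutions of (9) on the rows $\ge y$ that vanish on this half-plane and decay exponentially along each row. Each row adds at most one dimension, so $\mathcal V_y$ is finite-dimensional.

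For all sufficiently negative $y$, the row $y$ meets the walls in a finite set, and the modulation tends to a uniform pattern at each of its ends. Along the zigzag chain of that row, each colour occurs once at an even and once at an odd position in every period of six bonds. By the strong law of large numbers, the alternating sums of $\ln t_e$ grow sublinearly. Hence, almost surely, the nonzero solutions of $\mathcal D_yf=0$ and $\mathcal D_y^T\pi_y=0$ vanish nowhere and neither grow nor decay exponentially.

The restriction map $\mathcal V_y\to\mathcal V_{y+1}$ is then injective. Pairing (9) with $\pi_y$ shows that its image satisfies
$$
\sum_{p:\,p_1=y}\pi_y(p)\,t(p,1)\,\psi(p+\mathbf e_1)=0. \tag{13}
$$
Condition on the bonds of the higher rows and on the zigzag chain of row $y$. These determine $\mathcal V_{y+1}$ and $\pi_y$. A nonzero element of $\mathcal V_{y+1}$ is nonzero on row $y+1$, because (9) determines the higher rows from the lower ones.

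For such an element, (13) depends nontrivially on at least one of the independent variables $t(p,1)$. It therefore holds with conditional probability at most $q<1$, where $q$ is the largest atom of the disorder. While the dimension is positive, it thus drops with conditional probability at least $1-q$ at each row. Almost surely $\mathcal V_y=0$ for all sufficiently negative $y$.

The zero-mode $\psi$ decays exponentially by (11), so this forces $\psi=0$. Hence $N_AN_B=0$, and with (12) the theorem follows. ∎

### 4.4. Vortex–antivortex pairs and the staggered potential

Since the core is arbitrary, the theorem applies to any finite collection of vortices, with $n$ their total winding number. In particular, a vortex–antivortex pair in a uniform background almost surely has no exact zero-mode, at any given finite separation. This agrees with the splitting seen in Ref. [8].

For a staggered potential $\mu\Gamma$ with $\mu\neq0$ we have $(H+\mu\Gamma)^2=H^2+\mu^2$. The eigenspaces at $E=\mu$ and $E=-\mu$ are therefore $\ker D$ and $\ker D^T$. Exactly $|n|$ localized states lie at $E=\mu\,\mathrm{sgn}\,n$.

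## 5. Summary

We have proved the following for weak Kekulé ordering with bounded independent bond disorder.

(i) A vortex of any winding number $n$, smooth or with sharp walls, almost surely has exactly $|n|$ zero-modes, all on one sublattice.

(ii) This holds for $W\le c_*/\ln(1/\Delta)$, a range that extends far beyond the closing of the gap at $W=O(\Delta)$.

(iii) The zero-modes decay exponentially on a length of at most order $1/\Delta$, as in the clean system.

(iv) For several vortices, the number of exact zero-modes is the modulus of the total winding number.

The constants have not been computed, so the theorem does not certify particular parameter values in Ref. [8]. We do not claim that the logarithmic threshold is optimal. Magnetic fields, unbounded or correlated disorder, and the value of the irrational charge are not treated here.
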